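\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Universality for paths with bounded local time\\ on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We condition simple random walk on the Sierpi\'nski gasket to visit no site more than $L_0$ times in its first $n$ steps. The constraint forces the walk to reach distance of order $n^{0.6309\ldots}$. We prove that, for every $L_0$, its displacement is of order $n^{0.7986\ldots}$, and that up to a linear time change its scaling limits are those of the strictly self-avoiding walk. The same holds for the Domb--Joyce model at every positive repulsion strength. We also obtain the asymptotics of the partition function and construct the polymer of infinite length. The proof uses no small parameter.
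\end{abstract}

\section{Introduction}

How far does a random walk travel if it may not visit any site more than $L_0$ times? Benjamini and Berestycki \cite{bb} proved that on $\mathbb Z$ it moves strictly faster than the speed $1/L_0$ imposed by the constraint, and they computed the corresponding gain for Brownian motion. They called this entropic repulsion and suggested that it is a general principle. On the line the constraint already forces linear growth, so only a constant is at stake. In a larger space the exponent itself is in question.

One could guess that the walk spreads only as far as it must, and fills a ball. Polymer theory predicts instead that any local repulsion, however weak, becomes strict self-avoidance at large scales. According to this universality hypothesis, a walk allowed a million visits to each site has the same exponents and scaling limits as a walk allowed only one.

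We prove the hypothesis on the Sierpi\'nski gasket. There the free walk has displacement exponent $\log2/\log5=0.43\ldots$, and filling a ball would give $\log2/\log3=0.63\ldots$.

\begin{theorem}\label{T:intro}
Start simple random walk at the corner of the Sierpi\'nski gasket graph. Either condition it to have local time at most $L_0$ up to time $n$, or give it weight $e^{-\beta}$ for each self-intersection up to time $n$. For every $L_0\ge1$ and every $\beta>0$, the mean square displacement is bounded above and below by positive multiples of $n^{2\nu}$, where
\[
\nu=\frac{\log 2}{\log\frac{7-\sqrt5}{2}}=0.7986\ldots
\]
\end{theorem}

Thus entropic repulsion changes the exponent. Theorem \ref{T:main} below shows that the law of the whole rescaled path is universal as well.

For the strictly self-avoiding walk, the weights of paths across a triangle satisfy a closed recursion in two variables, and $\nu$ is classical. Our walks can cross a triangle many times and attach arbitrarily large loops to its corners. Their recursion has a large or infinite number of variables, and for weak repulsion it starts far from the self-avoiding fixed point. The main task is to show that the loops remain under control. We do this with a system of inequalities valid at all scales and all repulsion strengths, followed by an estimate showing that two crossings of one triangle are unlikely to avoid each other. What remains is a recursion for a single positive matrix, to which Perron--Frobenius theory applies.

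\section{Statement of the results}

Let $T_0$ be the triangle graph with vertices $O=(0,0)$, $e_1=(1,0)$ and $e_2=(1/2,\sqrt3/2)$. Set
\[
T_{j+1}=T_j\cup(T_j+2^je_1)\cup(T_j+2^je_2),\qquad \G=\bigcup_{j\ge0}T_j .
\]
Let $P$ be the law of simple random walk $S$ on $\G$ started at $O$, and let $\tau_j$ be the hitting time of $\{2^je_1,2^je_2\}$. For a path $\omega$ with $|\omega|$ steps, put $L(\omega,x)=\#\{0\le i\le|\omega|:\omega_i=x\}$.

We give weight $h(k)$ to a step into a site that has already been visited $k$ times, and assume only that
\begin{equation}\label{h}
1=h(0)\ge h(1)\ge h(2)\ge\dots\ge0,\qquad \sup_k kh(k)<\infty .
\end{equation}
With $f(0)=1$ and $f(k)=h(0)\cdots h(k-1)$, define the probability measure $\PP_n$ by
\[
\frac{d\PP_n}{dP}=\frac1{Z_n}\prod_{x}f\big(L(S[0,n],x)\big).
\]
The choice $h(k)=\mathbf 1_{\{k<L_0\}}$ gives bounded local time, and $h(k)=e^{-\beta k}$ gives the Domb--Joyce model. Let
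\[
\xi=\frac{\sqrt5-1}2,\quad \lambda=2+\xi^2=\frac{7-\sqrt5}2,\quad \rho=2+3\xi^2,\quad
\alpha=\frac{\log(\rho/\lambda)}{\log\lambda}=0.32\ldots
\]
Thus $\xi+\xi^2=1$ and $\lambda^\nu=2$.

\begin{theorem}\label{T:main}
There are numbers $\Psi(t)>0$ and probability measures $\mathbb M_t$ on $C([0,1],\mathbb R^2)$, $t>0$, which do not depend on $h$, such that the following holds. For every $h$ satisfying \eqref{h} there are constants $\mu,\kappa,A,c,C\in(0,\infty)$ for which:
\begin{enumerate}
\item[(i)] If $n,J\to\infty$ with $n/(\kappa\lambda^J)\to t\in(0,\infty)$, then
\[
Z_n\sim A\,\Psi(t)\,\mu^n n^{\alpha},
\]
and the law under $\PP_n$ of the linearly interpolated path $(2^{-J}S_{nu})_{0\le u\le1}$ converges weakly to $\mathbb M_t$. Under $\mathbb M_t$ the endpoint is almost surely different from $O$.
\item[(ii)] For all $n,x\ge1$, $\PP_n(\max_{i\le n}|S_i|\ge xn^\nu)\le Ce^{-cx}$.
\item[(iii)] The measures $\PP_n$ converge weakly to a measure $\QQ$ on infinite paths, and $\QQ$-almost surely $\log|S_n|/\log n\to\nu$.
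\end{enumerate}
\end{theorem}

The parameter $t$ appears because the gasket has only a discrete scaling symmetry. Every sequence $n\to\infty$ has a subsequence to which (i) applies with some $t\in[1,\lambda]$. Hence (i) gives $Z_n\asymp\mu^nn^\alpha$ for all $n\ge1$, and (i) and (ii) together give Theorem \ref{T:intro}. Taking $L_0=1$ identifies the $\mathbb M_t$ as the scaling limits of the uniform self-avoiding walk.

\begin{rmk}
In \cite{bb} the constraint is imposed up to a hitting time. On the gasket that choice gives a different answer. The local time stays at most $L_0$ until $\tau_j$ with probability at least $4^{-2^j}$, and paths with $\tau_j\ge n$ contribute at most $Z_n$. Since $Z_n\le1$ and $\alpha>0$, we have $\mu<1$. So under this conditioning $\tau_j\le C2^j$ with high probability, and the walk is ballistic.
\end{rmk}

\begin{rmk}
The proof uses the geometry of the gasket, most notably in Lemma \ref{L:rec}. It does not settle the corresponding questions on $\mathbb Z^2$ or $\mathbb Z^3$, and we do not treat Brownian motion on the gasket.
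\end{rmk}

\section{Related work}

\subsection{Polymers on Euclidean lattices}

On $\mathbb Z$ the Domb--Joyce model is ballistic for every $\beta>0$ \cite{gh}. In five or more dimensions the lace expansion gives diffusive behaviour for small $\beta$ \cite{bs} and for strict self-avoidance \cite{hs}. Non-trivial exponents are expected in dimensions two and three. The recent preprint \cite{oa} obtains the diameter exponent $3/4$ for the strictly self-avoiding walk on the honeycomb lattice. Walks with bounded local time are known in physics as $k$-tolerant or generalized self-avoiding walks, and their universality is discussed in \cite{dms}.

\subsection{Polymers on fractals}

The exact renormalization of self-avoiding walks on fractals is due to Dhar \cite{dhar}; see \cite{rtv} for the gasket. The polynomial $x^2+x^3$ and the matrix in \eqref{endrec} come from that work. Hattori, Hattori and Kusuoka \cite{hhk} gave a rigorous analysis, Hattori and Hattori \cite{hh} constructed the scaling limit of crossings, and Hattori and Kusuoka \cite{hk} proved that the displacement exponent is $\nu$. We use their description of crossing times by a branching process. Qiu and Wang \cite{qw} study connective constants on more general nested fractals.

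Exact recursions have also been applied to self-avoiding walks with contact interactions \cite{ks}, and to trails, which use each edge at most once \cite{trail}. The latter paper finds the exponent $\nu$ on the gasket, but finds that trails and self-avoiding walks have different exponents on certain branching Koch curves. So universality on a fractal is not automatic. The self-repelling walks of Hambly, Hattori and Hattori \cite{hhh} are of another kind: their penalty is applied at every scale, and their exponent varies with its strength.

We know of no earlier proof of the exponent for general $L_0$, or for the Domb--Joyce model at any $\beta\in(0,\infty)$.

\section{Estimates at the critical point}

The constants $c,C>0$ and $\theta\in(0,1)$ may change from line to line. They depend only on $h$ and on parameters that have been declared fixed.

\subsection{Arcs, tails and skeletons}

The graph $\G$ is an edge-disjoint union of translates of $T_j$, called \emph{$j$-cells}, which meet only at corners. Let $V_j$ be the set of these corners. Each point of $V_j\setminus\{O\}$ lies in exactly two $j$-cells. A $(j+1)$-cell consists of three $j$-cells, joined at its three \emph{midpoints}.

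A \emph{$j$-arc} is a path of positive length that is in $V_j$ at its first and last times and at no other time. It is a \emph{crossing} if its ends differ and a \emph{loop} otherwise. A \emph{$j$-tail} is a path that starts in $V_j$ and never returns to $V_j$. An arc, or a tail of positive length, lies in a unique $j$-cell. A list $F$ of arcs and tails in one $j$-cell has weight
\[
w(F)=z^{\sum_{\omega\in F}|\omega|}\prod_{x\notin V_j}f\Big(\sum_{\omega\in F}L(\omega,x)\Big).
\]
Note that the corners carry no factor. By \eqref{h}, $f$ is nonincreasing, $f(k)\le C^k/k!$, and $f(k+l)\le h(k)f(k)f(l)$ for $l\ge1$. Hence, for $z>0$,
\begin{equation}\label{rep}
w(F\cup F')\le w(F)w(F'),\qquad
w(F\cup\{\omega\})\le w(F)\,w(\omega\,|\,\omega')\quad\text{if }\omega'\in F,
\end{equation}
where $w(\omega\,|\,\omega')=w(\omega)\prod_{x\in\omega'\setminus V_j}h(L(\omega,x))$.

A walk $\omega$ from $O$ is given weight $(4z)^{|\omega|}P(\omega)\prod_xf(L(\omega,x))$, so that the $n$-step walks have total weight $(4z)^nZ_n$. This weight is $z^{|\omega|}\prod_xf(L(\omega,x))$ times a factor $2$ for each step out of $O$.

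A path starting in $V_j$ splits uniquely into $j$-arcs followed by a $j$-tail. If the path is required to end in $V_j$, we say that it has no tail. Its \emph{$j$-skeleton} $\sigma$ lists in order the cell and the ends of each arc, and then the cell of the tail or the fact that the tail has length zero. The skeleton of several paths is the list of their skeletons. For a walk from $O$, or a list of paths in a larger cell, the weight equals
\begin{equation}\label{fact}
\Phi(\sigma)\prod_{j\text{-cells }D}w(\text{arcs and tails in }D),
\end{equation}
where $\Phi(\sigma)$ is the product of the factors carried by points of $V_j$. Given $\sigma$, the contents of different cells are summed independently.

Let $x_j$, $y_j$ and $r_j$ be the total weights of, respectively, the crossings with given ends, the paths made of two crossings that visit the three corners in a given order, and the loops at a given corner of a given cell. Since $f(k)\le C^k/k!$, these are entire functions of $z$. Let $b_j$ be the supremum of $\sum_\omega w(\omega\,|\,\omega')$, where $\omega'$ is any crossing and the sum runs over the crossings of the same cell with any prescribed ends. Then $b_j\le x_j$ and $y_j\le x_jb_j$.

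A $(j+1)$-cell can be crossed through two or three $j$-cells. Therefore
\begin{equation}\label{super}
x_{j+1}\ge p(x_j),\qquad p(x)=x^2+x^3 .
\end{equation}
The positive fixed point of $p$ is $\xi$, and $p'(\xi)=\lambda$. Define
\[
z_c=\sup\{z>0:\ \sup_jx_j(z)<\infty\}.
\]
By \eqref{super}, a bounded sequence $(x_j)$ never exceeds $\xi$. By continuity, $x_j(z_c)\le\xi$ for all $j$. Also $z_c\le\xi$ since $x_0=z$, and $z_c\ge1/4$ since $x_j(1/4)$ is at most a random walk probability.

\subsection{Inequalities between consecutive scales}

In this subsection $1/4\le z\le1$ and $j\ge1$, and the constants are uniform in $z$ and $j$.

\begin{lemma}\label{L:mom}
Take the set of paths counted by $x_j$, $y_j$ or $r_j$, possibly restricted by a condition on the set of visited sites. Choose $\omega$ from it with probability proportional to its weight. Then $\EE L(\omega,x)^k\le C_k$ for every site $x$ and every $k$.
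\end{lemma}

\begin{proof}
An edge containing a corner is used at most twice. Let $uv$ be any other edge, and let $N$ be its number of traversals. Given two traversals in the same direction, delete both and reverse the part of $\omega$ between them. The new path $\omega'$ has the same ends and range as $\omega$. Its local time is smaller by one at $u$ and $v$ and is unchanged elsewhere. So it belongs to our set, and
\[
w(\omega)=z^2h(L(\omega',u))\,h(L(\omega',v))\,w(\omega').
\]
If $N=n$, there are at least $n(n-2)/4$ such pairs of traversals. The operation can be undone in at most $L(\omega',u)L(\omega',v)$ ways. By \eqref{h}, $n(n-2)\PP(N=n)\le C\,\PP(N=n-2)$ for $n\ge3$, which bounds all moments of $N$.
\end{proof}

\begin{lemma}\label{L:absorb}
Fix $K$. In a $j$-cell, the total weight is
\begin{enumerate}
\item[(a)] at most $Cx_j$ for one crossing together with at most $K$ loops at its ends;
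\item[(b)] at most $Cy_j$ for two crossings along different sides together with at most $K$ loops;
\item[(c)] at most $C(1+r_j)$ for at most $K$ loops at one corner.
\end{enumerate}
\end{lemma}

\begin{proof}
Concatenate the arcs into one path, reversing crossings if necessary. The two neighbours of a corner $o$ in the cell are adjacent to each other. So we can remove a surplus visit $u\to o\to u'$, replacing it by the step $u\to u'$ if $u\ne u'$ and by no step if $u=u'$. This does not decrease the weight. After at most $K$ removals we obtain a path $\omega$ counted by $x_j$, $y_j$ or $r_j$. It has at most $C(1+\sum_uL(\omega,u))^K$ preimages, where $u$ ranges over the neighbours of the corners. Now apply Lemma \ref{L:mom}.
\end{proof}

We do not yet know that $r_j$ is bounded. The useful quantity is the weight of a path through three corners which may carry a loop in the neighbouring cell. Put
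\[
U_j=1+f(2)r_j,\qquad g_j=y_jU_j,\qquad s_j=x_j+g_j .
\]

\begin{lemma}\label{L:rec}
If $x_j\le1$, then
\begin{align}
c\,x_js_j\le x_{j+1}&\le C(s_j^2+s_j^3),\label{rx}\\
y_{j+1}&\le C\,y_jx_js_j,\label{ry}\\
r_{j+1}-r_j&\le C\,U_j\big(b_js_j+(b_js_j)^3\big).\label{rr}
\end{align}
\end{lemma}

\begin{proof}
A $(j+1)$-crossing may visit all three corners of its first $j$-cell, make an optional loop in the neighbouring cell at the second of these corners, and then cross the last cell. Hence $x_{j+1}\ge x_j^2+x_jy_jU_j$, which is the lower bound.

For the upper bounds, note that $r_{j+1}-r_j$ counts the $(j+1)$-loops that visit a midpoint. By Lemma \ref{L:mom}, in each of the three cases half of the weight comes from paths that visit each midpoint at most $K$ times, for a constant $K$. Such paths have boundedly many $j$-skeletons, so we may fix the skeleton. It has no $j$-loops at the three outer corners.

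Form a graph $H$ whose nodes are the crossed $j$-cells and the visited points of $V_j$. Join a cell to a point if some crossing of the cell has an end there. Then $H$ is connected, cells have degree $2$ or $3$, and points have degree $1$ or $2$. Let $m_i$ be the number of cells of degree $i$, let $o$ be the number of outer corners visited, and let $d$ be the number of midpoints of degree $1$. Counting leaves gives
\[
o+d\le2+m_3 .
\]

In each cell of degree $2$ select one crossing, and in each cell of degree $3$ select two crossings along different sides. Let $e$ be the number of unselected crossings. By \eqref{rep}, each of them costs a factor $b_j$. Lemma \ref{L:absorb}(a) and (b) cover all loops whose cell and base point are joined in $H$. The other loops form at most $d$ groups, one at each midpoint of degree $1$. They can occur only if $f(2)>0$, so each group costs $CU_j$. The skeleton therefore has weight at most
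\[
C\,x_j^{m_2}\,y_j^{m_3}\,U_j^{d}\,b_j^{e}.
\]

For \eqref{rx} we have $o=2$, so $d\le m_3$. Since $2\le m_2+m_3\le3$, the bound follows.

For \eqref{ry} we have $o=3$, so $d\le m_3-1$ and $m_2+m_3=3$. The cases $m_3=1,2,3$ give $x_j^2y_j$, $x_jy_jg_j$ and $y_j^3\le x_j^2y_j$.

For \eqref{rr} we have $o=1$. If $H$ has a cycle, it passes through all the midpoints. Then $d=0$ and the first cell has degree $3$, so the weight is at most $Cy_j\le Cx_jb_j$. If $H$ is a tree, the closed walk that the crossings trace in $H$ uses each edge at least twice. A cell of degree $i$ is then crossed at least $i$ times, so $e\ge m_2+m_3$. As $d\le m_3+1$, the weight is at most $CU_j(x_jb_j)^{m_2}(g_jb_j)^{m_3}$, with $1\le m_2+m_3\le3$.
\end{proof}

\begin{prop}\label{P:crit}
At $z=z_c$ we have $c\le x_j\le\xi$ and $s_j\le C$ for all $j\ge1$.
\end{prop}

\begin{proof}
By \eqref{rx}, $b_js_j\le x_js_j\le Cx_{j+1}\le C$. So \eqref{rr} gives $U_{j+1}\le CU_j$, and then \eqref{ry} gives
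\[
g_{j+1}\le Cg_jx_js_j\le Cg_jx_{j+1}.
\]
Multiplying by $g_{j+1}$ and using $x_{j+1}g_{j+1}\le C$, we get $g_{j+1}^2\le Cg_j$. Thus $g_j$ is bounded, and the display shows that $s_{j+1}\le Cx_{j+1}$.

It remains to bound $s_j$ from below. By Lemma \ref{L:rec} there is $C_1\ge1$ such that, for every $z\in[1/4,1]$, $s_j\le1$ implies $s_{j+1}\le C_1s_j^2$. If $s_j(z_c)<1/C_1$ for some $j$, the same holds at some $z>z_c$. Then $s_i(z)\le1/C_1$ for all $i\ge j$, contradicting the definition of $z_c$.
\end{proof}

\subsection{Two paths leaving the same corner}

From now on $z=z_c$, unless another value is displayed. The next lemma is an analogue of Beurling's estimate. It is uniform in the obstacle $\omega'$.

\begin{lemma}\label{L:beur}
Let $\omega'$ be a $j$-arc or $j$-tail that starts at a corner $o$ and visits $V_i\setminus\{o\}$, where $i\le j$. Then $\sum_\omega w(\omega\,|\,\omega')\le C\theta^i$, where the sum is over the crossings of the same cell that start at $o$.
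\end{lemma}

\begin{proof}
We may take the cell to be $T_j$ and $o=O$. For $2\le l<i$ choose a point $v_l\in\{2^le_1,2^le_2\}$ of $\omega'$, and a neighbour $v_l'$ of $v_l$ on $\omega'$. These pairs are disjoint and avoid $V_j$. Choose a crossing $\omega$ from $O$ to a given corner with probability proportional to its weight. Call $l$ \emph{active} if $v_l\in\omega$.

\medskip\noindent\emph{Step 1: many scales are active.}
Let $3\le l<i$, and condition on which of the points $2^me_1,2^me_2$ with $m\ge l$ are visited. We claim that $l$ or $l-1$ is active with conditional probability at least $c$.

Suppose that $l$ is not active, and let $v$ be the corner of $T_l$ other than $O$ and $v_l$. The part of $\omega$ in $T_l$ consists of an $l$-crossing from $O$ to $v$ and some loops at $v$. Deleting these leaves a path $\hat\omega$ starting at $v$, which we weight by the same formula as $\omega$. By Lemma \ref{L:mom}, half of the conditional weight has $L(\omega,v)\le K$. By Lemma \ref{L:absorb}, such paths with a given $\hat\omega$ have total weight at most $Cw(\hat\omega)$.

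On the other hand, we can precede $\hat\omega$ by any $l$-crossing from $O$ to $v$ through $v_{l-1}$. The resulting paths satisfy the conditioning. One of the two routes used in \eqref{super} passes through $v_{l-1}$, so they have total weight at least $x_{l-1}^3w(\hat\omega)\ge cw(\hat\omega)$. This proves the claim.

Applying it for $l=i-1,i-3,\dots$ shows that the number of active scales stochastically dominates a binomial variable with parameters $\lfloor i/2\rfloor-1$ and $c$.

\medskip\noindent\emph{Step 2: active scales are penalized.}
Let $m\ge1$ be the least integer with $h(m)<1$, so that $f=1$ on $\{0,\dots,m\}$. Call an active $l$ \emph{blocked} if $\max(L(\omega,v_l),L(\omega,v_l'))\ge m$. If $l$ is active but not blocked, insert copies of $v_l\to v_l'\to v_l$ at the first visit to $v_l$ until this maximum equals $m$. (Insertions of this kind go back to Kesten \cite{kesten}.) The map is at most $m$-to-one, multiplies the weight by at least $4^{-2m}$, and does not affect the status of other scales.

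So, given the set of active scales and the status of all the others, each active scale is blocked with probability at least $c$. If $B$ scales are blocked, then $w(\omega\,|\,\omega')\le h(m)^Bw(\omega)$. With Step 1 we obtain $\EE\,h(m)^B\le C\theta^i$, which proves the lemma.
\end{proof}

Any two crossings of a cell have a common end. Lemma \ref{L:beur}, \eqref{rr} and Proposition \ref{P:crit} therefore give
\begin{equation}\label{key}
b_j\le C\theta^j,\qquad \sup_jr_j<\infty .
\end{equation}

\section{Convergence to the self-avoiding fixed point}

\subsection{Simple skeletons}

Fix $R\ge2$ with $r_j\le R/2$ for all $j$, and choose $C_0\ge1$ with $2^kf(k)\le C_0(12R)^{-k}$ for all $k$. Consider a fixed number of paths with prescribed starting points. If their skeleton $\sigma$ has $m(\sigma)$ arcs and visits $v(\sigma)$ distinct points of $V_j$, then $\Phi(\sigma)\le C\,C_0^{v(\sigma)}(12R)^{-m(\sigma)}$. There are at most six choices for each successive arc of a skeleton. Hence, uniformly in $j$,
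\begin{equation}\label{sum}
\sum_\sigma\Phi(\sigma)R^{m(\sigma)}C_0^{-v(\sigma)}\le C .
\end{equation}

Call a skeleton \emph{simple} if no cell is crossed twice and the tail, if there is one, has positive length and does not start at an end of a crossing of its own cell. A path with a simple skeleton never returns to a point of $V_j$ that it has left by a crossing, since every cell containing that point has then been crossed.

Let $a_j$ be the total weight of the tails of positive length from a given corner of a given $j$-cell. A dot denotes $z\,d/dz$, that is, the first moment of the total length. Put $\Lambda_j=\dot x_j+\dot r_j$.

\begin{lemma}\label{L:simple}
Consider one or two paths with prescribed starting points in $V_j$, confined to a fixed number of $j$-cells. Up to a constant factor, their total weight and first moment are bounded as follows.
\[
\begin{array}{l|cc|cc}
 &\multicolumn{2}{c|}{\text{all skeletons}}&\multicolumn{2}{c}{\text{non-simple skeletons}}\\
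 &\text{weight}&\text{moment}&\text{weight}&\text{moment}\\ \hline
\text{no tail}&1&\Lambda_j&\theta^j&\theta^j\Lambda_j\\
\text{one tail}&a_j&\dot a_j+\Lambda_ja_j&\theta^ja_j&\theta^j\dot a_j+\Lambda_ja_j
\end{array}
\]
\end{lemma}

\begin{proof}
Separate the arcs by \eqref{rep}, bound the weight of each by $R/2$, and apply \eqref{sum}. For the moment, mark one step and sum over the arc or tail containing it. If a cell is crossed twice, apply \eqref{key} to an unmarked one of the two crossings.

For the other non-simple skeletons let $i=\lfloor j/2\rfloor$. A $(j+1)$-tail may be a $j$-tail, or a $j$-crossing followed by a $j$-tail in the next cell. So $a_{j+1}\ge(1+2x_j)a_j$ and $\dot a_{j+1}\ge(1+2x_j)\dot a_j$. By Proposition \ref{P:crit}, $1+a_i\le C\theta^ja_j$ and $\dot a_i\le C\theta^j\dot a_j$. This handles the tails that never return to $V_i$, including those of length zero. It also handles tails that visit no point of $V_i$ other than their start, since a $j$-tail cannot revisit its start. A longer tail that starts at an end of a crossing of its cell is an obstacle for this crossing, and Lemma \ref{L:beur} applies.
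\end{proof}

A $(j+1)$-loop that visits a midpoint crosses its first $j$-cell twice. In particular,
\begin{equation}\label{loops}
r_{j+1}-r_j\le C\theta^j,\qquad \dot r_{j+1}-\dot r_j\le C\theta^j\Lambda_j .
\end{equation}

\subsection{The crossing matrix}

For $k,l\ge0$, let $X_j(k,l)$ be $R^{-k-l}$ times the total weight of a crossing with given ends, together with $k$ loops at its first end and $l$ loops at its second, all in the same cell. This matrix is symmetric. By \eqref{rep} it is nonincreasing in each index, and $X_j(0,0)=x_j$. Write $\|\cdot\|$ for the supremum norm, and define
\[
\Gamma(k,l)=R^{k+l}\binom{k+l}{k}f(k+l+1),\qquad X*Y=X\Gamma Y .
\]
We have $\sum_{k,l}\Gamma(k,l)<\infty$. The kernel $\Gamma$ accounts for a corner at which the path makes $k$ loops in one cell and $l$ in the other, in any order, before moving on.

Evaluating $p$ with the product $*$, we claim that
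\begin{equation}\label{Xrec}
X_{j+1}(z)=p(X_j(z))+E_j(z),\qquad \|E_j\|\le C\theta^j,\quad\|\dot E_j\|\le C\theta^j\Lambda_j,
\end{equation}
where $E_j(z)$ has nonnegative coefficients. Indeed, by \eqref{fact}, $p(X_j)$ counts exactly those configurations in which the crossing has a simple $j$-skeleton and none of the $k+l$ loops visits a midpoint. The others are bounded by \eqref{rep}, Lemma \ref{L:simple} and \eqref{loops}. The bounds are uniform in $k,l$ because each loop has weight at most $R/2$. For the same reason,
\begin{equation}\label{Xdot}
\dot X_j(k,l)\le C(k+l+1)2^{-k-l}\Lambda_j .
\end{equation}

\begin{prop}\label{P:rank}
There is a bounded vector $\pi\ge0$ with $\pi(0)>0$ and $\pi\cdot\Gamma\pi=1$ such that $\|X_j-\xi\Pi\|\le C\theta^j$, where $\Pi=\pi\otimes\pi$.
\end{prop}

\begin{proof}
Fix $j$ and let $M=X_j\Gamma$. Then
\[
M(k,0)\ge X_j(k,0),\qquad M(k,l)\le X_j(k,0)\sum_m\Gamma(m,l).
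\]
So $M$ is a positive compact operator on $\ell^\infty$, with spectral radius $\varrho\in[c,C]$. By the Krein--Rutman theorem it has an eigenvector $u\ge0$ for $\varrho$. Row $0$ dominates the other rows, so we may take $u(0)=\|u\|=1$. Then $X_j(k,0)\le\varrho u(k)\le CX_j(k,0)$.

The stochastic matrix $M(k,l)u(l)/(\varrho u(k))$ on $\{u>0\}$ thus jumps to $0$ with probability at least $c$ from every state. Doeblin's theorem gives
\[
X_j^{*n}=M^{n-1}X_j=\varrho^n\big(\Pi_j+O((1-c)^n)\big),
\]
where $\Pi_j$ has rank one, $\|\Pi_j\|\le1$ and $\Pi_j(0,0)\ge c$. The $k$th iterate $p_k$ of $p$ has nonnegative coefficients and lowest degree $2^k$. Combining this with \eqref{Xrec}, we get
\[
p_k(X_j)=p_k(\varrho)\big(\Pi_j+O((1-c)^{2^k})\big),\qquad
0\le X_{j+k}-p_k(X_j)\le C^k\theta^j .
\]

Since $X_{j+k}$ is bounded in $k$, we have $\varrho\le\xi$. Choose $\delta>0$ with $C^{4\delta}\theta<1$. For large $j$ and $k=\lfloor4\delta j\rfloor$, the bound $x_{j+k}\ge c$ forces $p_k(\varrho)\ge c$. The iterates of $p^{-1}$ on $[c,\xi]$ converge geometrically to $\xi$. So $p_k(\varrho)=\xi+O(e^{-cj})$ for $k\le3\delta j$, and
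\[
X_{j+k}=\xi\Pi_j+O(e^{-cj})\qquad\text{for }\delta j\le k\le3\delta j .
\]
Every large pair $n,n+1$ lies in one of these windows. Hence $X_n$ converges exponentially fast to a nonzero matrix of rank one. The limit is symmetric and nonnegative, so it can be written $\xi\,\pi\otimes\pi$, with $\pi(0)>0$. It is fixed by $p$, which forces $\pi\cdot\Gamma\pi=1$.
\end{proof}

Put $\bar\pi=\Gamma\pi$. This vector is summable, $\bar\pi(0)>0$, and $\Pi*\Pi=\Pi$.

We now turn to lengths. Consider the Galton--Watson process in which an individual has two children with probability $\xi$ and three with probability $\xi^2$. Its mean is $\lambda$. Let $W$ be its martingale limit, of mean one. We use the classical fact that, for a bounded nonconstant offspring law with no deaths, $W$ has a density $q$ that is continuous and strictly positive on $(0,\infty)$; see \cite[Chapters I and II]{an}. The function $\varphi(\zeta)=\xi\,\EE e^{-\zeta W}$ satisfies $\varphi(\lambda\zeta)=p(\varphi(\zeta))$, and it tends to $0$ as $|\zeta|\to\infty$ with $\Re\zeta\ge0$.

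\begin{prop}\label{P:lap}
We have $\Lambda_j\le C\lambda^j$. Moreover there is $\kappa>0$ such that, uniformly for $\zeta$ in bounded subsets of $\{\Re\zeta\ge0\}$,
\[
X_j\big(z_ce^{-\zeta/\lambda^j}\big)\longrightarrow\varphi(\kappa\zeta)\,\Pi .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the first moment.} The derivative of $p$ at $\xi\Pi$ is
\[
\cD H=\Pi*H+H*\Pi+\xi^2\,\Pi*H*\Pi .
\]
It multiplies $\Pi$ by $\lambda$, and it satisfies $\cD^2=\cD$ on the invariant complement $\{H:\Pi*H*\Pi=0\}$. By \eqref{Xrec}, \eqref{Xdot} and Proposition \ref{P:rank},
\[
\dot X_{j+1}=\cD\dot X_j+O(\theta^j\Lambda_j).
\]
Let $d_j=\bar\pi\cdot\dot X_j\bar\pi$. Then $d_{j+1}=\lambda d_j+O(\theta^j\Lambda_j)$. Also $d_j\ge c\dot x_j\ge c2^j$, since a crossing has at least $2^j$ steps. By \eqref{loops} and Gronwall's inequality, $\Lambda_j\le C\max_{i\le j}d_i$.

As $d_j\to\infty$, there are arbitrarily large $j$ with $d_j=\max_{i\le j}d_i$. From such a $j$ onwards, induction gives $d_{j+1}=(\lambda+O(\theta^j))d_j>d_j$. Therefore $\lambda^{-j}d_j$ has a positive finite limit, which we call $\kappa\xi$. It follows that $\Lambda_j\le C\lambda^j$ and $\lambda^{-j}\dot X_j\to\kappa\xi\Pi$.

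\medskip\noindent\emph{Step 2: the transform.} Let $s=\zeta\lambda^{-j}\ne0$, and for $i\le j$ put
\[
\Delta_i=X_i(z_c)-X_i(z_ce^{-s}),\qquad \Delta_i'=\big(\xi-\varphi(\kappa s\lambda^i)\big)\Pi .
\]
Since $|1-e^{-sn}|\le|s|n$, both are $O(|s|\lambda^i)$. By \eqref{Xrec} and Proposition \ref{P:rank},
\[
\Delta_{i+1}=\xi\Pi-p(\xi\Pi-\Delta_i)+O(\theta^i|s|\lambda^i),
\]
while $\Delta_i'$ satisfies the same relation with no error. Work in the equivalent norm $|H|=\sup_{n\ge0}\lambda^{-n}\|\cD^nH\|$, and set $u_i=|\Delta_i-\Delta_i'|/(|s|\lambda^i)$. Then
\[
u_{i+1}\le(1+C|s|\lambda^i)u_i+C\theta^i,
\]
so $u_j\le C(u_i+\theta^i)$. For fixed $i$, \eqref{Xdot} shows that $u_i\to|\lambda^{-i}\dot X_i-\kappa\xi\Pi|$ as $s\to0$. Letting $j\to\infty$ and then $i\to\infty$ gives $u_j\to0$.
\end{proof}

\subsection{The two ends of the walk}

Let $A_j(k)$ be $R^{-k}$ times the total weight of a tail counted by $a_j$, together with $k$ loops in its cell at its starting corner. Define $B_j(k,l,m)$ in the same way, with factor $R^{-k-l-m}$, adding a crossing between the other two corners and $l$ and $m$ loops at these corners. Both have norm at most $a_j=A_j(0)$. Let $\bar A_j$ and $\bar B_j$ be the numbers obtained by summing each index against $\bar\pi$.

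Next, let $i\ge1$ and let $\cE$ be any set of walks from $O$ stopped at $\tau_i$, of total weight $w(\cE)$. For $j\ge i$ and $u\in\{1,2\}$, consider the walks stopped at $\tau_j$ that begin with an element of $\cE$ and end at $2^je_u$. Let $I_j^u(l)$ be $R^{-l}$ times the total weight of such a walk together with $l$ loops in $T_j$ at its endpoint. The factor at $O$ is included and the factor at the endpoint is omitted.

\begin{lemma}\label{L:ends}
\begin{enumerate}
\item[(a)] The vector $\rho^{-j}(\bar A_j,\bar B_j)$ converges to $a_*$ times a positive vector that does not depend on $h$, where $a_*>0$. Also $a_j\le C\rho^j$ and $\|\dot A_j\|+\|\dot B_j\|\le C\lambda^j\rho^j$.
\item[(b)] Both $I_j^1$ and $I_j^2$ converge in norm to $I(\cE)\pi$, where $0\le I(\cE)\le C(w(\cE)+\theta^i)$, and $\|\dot I_j^u\|\le C\lambda^j$. The constants do not depend on $i$ or $\cE$. The value $I_*$ of $I(\cE)$ for the set of all stopped walks is positive.
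\end{enumerate}
\end{lemma}

\begin{proof}
(a) We argue as for \eqref{Xrec}. A $(j+1)$-tail with a simple $j$-skeleton makes $0$, $1$, $2$ or $3$ crossings, in $1$, $2$, $2$ and $2$ ways respectively. After three crossings its $j$-tail enters the cell that was crossed first. In the other cases it enters a new cell.

For $B_{j+1}$ there is also a $(j+1)$-crossing. If this uses three cells, the tail stays in the middle one. If it uses two, the tail either stays in the third cell, or crosses it and stops in one of the other two.

By Proposition \ref{P:rank}, each cell with a crossing and no tail contributes a factor $\xi$. Since $1+2\xi+2\xi^2=3$, Lemma \ref{L:simple} and \eqref{loops} give
\begin{equation}\label{endrec}
\begin{pmatrix}\bar A_{j+1}\\ \bar B_{j+1}\end{pmatrix}
=\begin{pmatrix}3&2\xi^2\\ \xi^2&3\xi^2\end{pmatrix}
\begin{pmatrix}\bar A_j\\ \bar B_j\end{pmatrix}+O(\theta^ja_j).
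\end{equation}
The matrix has eigenvalues $\rho$ and $1$. Let $D_j>0$ be the pairing of $(\bar A_j,\bar B_j)$ with its positive left eigenvector. As $a_j\le CD_j$, we have $D_{j+1}=(\rho+O(\theta^j))D_j$. So $\rho^{-j}D_j$ has a positive limit, and the other spectral component is $o(\rho^j)$.

Now mark one step in the same decomposition. Since $\|\dot A_j\|+\|\dot B_j\|\le C(\dot a_j+\lambda^j\rho^j)$ and $\dot a_j\le C\dot D_j$, we obtain
\[
\dot D_{j+1}\le(\rho+C\theta^j)\dot D_j+C\lambda^j\rho^j .
\]
This gives the last bound.

(b) Lemma \ref{L:simple} gives $\|I_j^u\|\le C$ and $\|\dot I_j^u\|\le C\lambda^j$. It also gives
\[
I_{j+1}^1=I_j^1\,\Gamma X_j+I_j^2\,\Gamma X_j\Gamma X_j+O(\theta^j)
=\big(\xi I_j^1\cdot\bar\pi+\xi^2I_j^2\cdot\bar\pi\big)\pi+O(\theta^j),
\]
and the same with $1$ and $2$ exchanged. The coefficients $\xi,\xi^2$ form a positive stochastic matrix, which proves the convergence and the upper bound. Without any restriction on the walk we have $I_j^u(0)\ge x_j\ge c$, so $I_*>0$.
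\end{proof}

\section{Walks of fixed length}

\subsection{Local estimates}

A walk from $O$ has \emph{level} $N$ if its length lies in $[\tau_N,\tau_{N+1})$. Let $G_N(z)$ be the total weight of these walks. For a generating function $F$, write $F[n]$ for the part of $F(z_c)$ that comes from total length $n$.

\begin{lemma}\label{L:four}
Fix $k,l$. Let $z=z_ce^{-s}$ with $0\le\Re s\le1$ and $|\Im s|\le\pi$. Then for $N\ge1$,
\[
|X_N(z)(k,l)|+\rho^{-N}|G_N(z)|\le C\exp\big(-c(|s|\lambda^N)^\nu\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that for fixed $\eps>0$ and every such $s\ne0$, there is $j\ge1$ with
\begin{equation}\label{small}
\lambda^j\le C/|s|,\qquad \|X_j(z)\|\le\eps,\qquad b_j\le\eps .
\end{equation}
For $|s|$ smaller than some $s_0$, choose $j$ with $K\le|s|\lambda^j<\lambda K$, where $K$ is a large constant. Then \eqref{small} follows from Proposition \ref{P:lap} and the decay of $\varphi$.

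Suppose that $|s|\ge s_0$. Let $u,u'$ be the neighbours in a $j$-cell of the starting corner $o$, and let $x_j^\circ$ count the crossings that visit $\{u,u'\}$ exactly once. Cut an arbitrary crossing at its last visit to $\{u,u'\}$. Add a step to $o$ after the first part, and a step from $o$ before the second. This gives $x_j\le z_c^{-2}r_jx_j^\circ$, so $x_j^\circ\ge c$.

In a crossing counted by $x_j^\circ$, the first step $o\to u$ can be replaced by $o\to u'\to u$, and likewise with $u,u'$ exchanged. Thus $x_j(z)-(1+z)x_j^\circ(z)$ has nonnegative coefficients. Consequently $|x_j(z)|\le x_j(z_c)-\delta$ for all $j$, where $\delta=\delta(s_0)>0$ may be taken small.

Let $Y\ge0$ be the matrix $\xi\Pi$ with its $(0,0)$ entry lowered by $\delta$. By \eqref{Xrec} and Proposition \ref{P:rank}, for fixed $m$ we have $\|X_{j+m}(z)\|\le\|p_m(Y)\|+o(1)$ as $j\to\infty$, uniformly for $|s|\ge s_0$. Now $\Pi*Y*\Pi=\xi'\Pi$ with $\xi'<\xi$. Bounding every second factor by $\xi\Pi$ gives $\|Y^{*n}\|\le C(\xi\xi')^{n/2}$. Hence $\|p_m(Y)\|\le Cp_m(\sqrt{\xi\xi'})\to0$, and \eqref{small} follows.

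\medskip\noindent\emph{Step 2.} Choose $\eps$ with $C_0^3\eps^{1/4}\le e^{-1}$, and take $j$ as in \eqref{small}. If $N<j$, then $|s|\lambda^N\le C$ and the bounds at $z_c$ suffice.

Otherwise fix a $j$-skeleton. It crosses $M\ge2^{N-j}$ distinct cells and visits at most $3M+C$ points of $V_j$. Call a crossed cell \emph{small} if it does not contain the tail, and is either crossed more than once, or crossed once with no loop at its third corner. By \eqref{small}, the sum over the contents of a small cell with $m$ arcs has modulus at most $\eps R^m$.

Suppose a cell is crossed once and has a loop at its third corner. Unless that corner is the first or last point of $V_j$ on a path, the path arrives and leaves through the neighbouring cell, which is then crossed twice. So there are at least $M/4-C$ small cells. By \eqref{fact} and \eqref{sum}, the total has modulus at most
\[
C\sup_{M\ge2^{N-j}}(C_0^3\eps^{1/4})^M\le C\exp(-2^{N-j}),
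\]
with an extra factor $1+a_j\le C\rho^N$ in the case of $G_N$. Finally, $2^{N-j}=\lambda^{(N-j)\nu}\ge c(|s|\lambda^N)^\nu$.
\end{proof}

Cauchy's formula on $\Re s=1/n$ now gives
\begin{equation}\label{levels}
G_N[n]\le C(\rho/\lambda)^N\exp(-c\,2^N/n^\nu).
\end{equation}
Fourier inversion on $\Re s=0$ gives $x_j[n]\le C\lambda^{-j}$. By \eqref{rep}, uniformly in $k,l,n$,
\begin{equation}\label{locbd}
X_j(k,l)[n]\le C\lambda^{-j}.
\end{equation}
By Proposition \ref{P:lap} and Lemma \ref{L:four}, the Fourier transform of $q$ is integrable. So $q$, extended by zero, is bounded and uniformly continuous. Dominated convergence gives, for fixed $k,l$,
\begin{equation}\label{llt}
\sup_n\Big|\kappa\lambda^jX_j(k,l)[n]-\xi\,\Pi(k,l)\,q\Big(\frac n{\kappa\lambda^j}\Big)\Big|\longrightarrow0 .
\end{equation}

\subsection{Walks with a given route}

Suppose that a walk from $O$ has a simple $j$-skeleton with $m$ crossings. Its \emph{$j$-route} is the sequence $\gamma=(O,\gamma_1,\dots,\gamma_m)$ of their ends, divided by $2^j$. This is a path in $\G$ that uses no $0$-cell twice. The route is \emph{good} if $m\ge3$ and $\gamma_m\notin T_0$. The tail is then not in the first cell.

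We divide a walk with a good route into $m+1$ \emph{pieces}. For $i\le m$, piece $i$ is the $i$th crossing together with the loops in its cell at its two ends. The last piece is the tail together with the loops in its cell at its starting corner. A piece is \emph{ordinary} if it lies neither in the first cell nor in the cell of the tail. At least one piece is ordinary. Let $\ell=(\ell_1,\dots,\ell_{m+1})$ be the lengths of the pieces, divided by $\kappa\lambda^j$.

\begin{lemma}\label{L:route}
Fix a good route $\gamma$ and a set $\cE$ as in Lemma \ref{L:ends}. Let $\mathfrak m_j$ be the image under $\ell$ of the weights of the walks that begin in $\cE$ and have $j$-route $\gamma$. Let $\mathfrak m_{j,n}$ be the part coming from walks of length $n$. If $j\to\infty$ and $n/(\kappa\lambda^j)\to t$, then, weakly,
\[
\rho^{-j}\mathfrak m_j\to I(\cE)a_*\,\mathfrak m^\gamma,\qquad
\kappa\lambda^j\rho^{-j}\mathfrak m_{j,n}\to I(\cE)a_*\,\mathfrak m^{\gamma,t}.
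\]
The finite measures $\mathfrak m^\gamma$ and $\mathfrak m^{\gamma,t}$ depend neither on $h$ nor on $\cE$, and are carried by $\{\ell_1,\dots,\ell_m>0\}$. Moreover $\mathfrak m^{\gamma,t}\ne0$ for large $t$.
\end{lemma}

\begin{proof}
By \eqref{fact}, the mass of $\mathfrak m_j$ is obtained as follows. Place $I_j^u$ in the first cell, $X_j$ in each ordinary cell, and $A_j$ or $B_j$ in the cell of the tail. Join adjacent indices by $\Gamma$ and sum. By Proposition \ref{P:rank} and Lemma \ref{L:ends}, $\rho^{-j}$ times this mass tends to $I(\cE)a_*$ times a positive constant depending only on $\gamma$. Now use a separate value of $z$ in each ordinary cell. Proposition \ref{P:lap} shows that the ordinary coordinates of $\ell$ become independent copies of $W$.

To include the other coordinates, fix $d$ and pass to the $(j-d)$-skeleton. By Lemma \ref{L:simple}, it is simple outside a set of weight $o(\rho^j)$. Its route is then one of finitely many refinements of $\gamma$, all good, and each $j$-piece is a union of $(j-d)$-pieces. Apply the previous paragraph to each refinement.

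By the derivative bounds of Lemma \ref{L:ends}, the first moment of the length of the non-ordinary $(j-d)$-pieces is asymptotically at most $C\lambda^{j-d}$ times the mass of the refinement, taken with no restriction $\cE$. Here $C$ does not depend on the refinement, since in the limit each ordinary cell contributes $\xi$ to both quantities. Omitting these pieces thus changes $\ell$ by $O(\lambda^{-d})$ in mean. After they are omitted, the measure converges to $I(\cE)a_*$ times a measure depending only on $\gamma$ and $d$. Letting $d\to\infty$ proves the first limit. By \eqref{locbd}, the walks with a crossing shorter than $\delta\lambda^j$ have weight $O(\delta\rho^j)$. So $\ell_1,\dots,\ell_m>0$ almost everywhere for $\mathfrak m^\gamma$.

For the second limit, single out an ordinary piece $i$ and fix the lengths of all the others. The factor $X_j(k,l)$ of piece $i$ is replaced by $X_j(k,l)[n']$, where $n'$ is the remaining length. We apply \eqref{llt}; the sum over $k,l$ is dominated thanks to \eqref{locbd} and the summability of $\Gamma$. Thus $\mathfrak m^{\gamma,t}$ is obtained from the marginal of $(\ell_{i'})_{i'\ne i}$ under $\mathfrak m^\gamma$ by setting $\ell_i=t-\sum_{i'\ne i}\ell_{i'}$ and multiplying by $q(\ell_i)$. The last assertions follow because $q$ is positive exactly on $(0,\infty)$.
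\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Let $n/(\kappa\lambda^J)\to t$. Fix $k\ge2$ and set $j=J-k$. We \emph{keep} the $n$-step walks that have level between $j+2$ and $J+k$ and a good $j$-route. They use finitely many routes, and the set of these routes does not depend on $J$.

\medskip\noindent\emph{Step 1: the other walks are negligible.} We show that their weight is at most $(\eps_k+o(1))(\rho/\lambda)^J$, where $\eps_k\to0$ as $k\to\infty$.

The walks shorter than $\tau_1$ have bounded total weight. By \eqref{levels}, the excluded levels contribute at most
\[
C(\rho/\lambda)^J\Big((\lambda/\rho)^k+\sum_{i>k}(\rho/\lambda)^ie^{-c2^i}\Big).
\]

The remaining walks have at least four $j$-crossings and visit a bounded number of cells. Suppose the skeleton is not simple. The proof of Lemma \ref{L:simple} uses at most two crossings to gain $\theta^j$. Split off another crossing by \eqref{rep}, and apply \eqref{locbd} to it to fix the total length. These walks therefore have weight $O(\theta^j\rho^j\lambda^{-j})$.

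Finally, consider a route with $m\ge4$ steps that ends in $T_0$. Bound the first cell, which contains the tail, by $C\rho^j$. Use \eqref{locbd} in one other cell and Proposition \ref{P:rank} in the rest. The weight is at most $C(\xi^m+o(1))(\rho/\lambda)^j$, with $C$ independent of the route. So it suffices to show that $\sum\xi^m$ over all such routes is finite.

After its first step, such a route joins $e_1$ and $e_2$ outside $T_0$. As it uses no $0$-cell twice, it has no $l$-loops and crosses no $l$-cell twice, for any $l$. Follow it from both ends. For some $i\ge0$ it crosses, for each $l<i$, the two $l$-cells of $T_{l+1}$ other than $T_l$ along their outer sides, and it closes by crossing the two corresponding $i$-cells through their common corner. Each of these crossings has total $\xi$-weight $p_l(\xi)=\xi$. The sum is thus at most $2\xi\sum_{i\ge0}\xi^{2i+2}<\infty$.

\medskip\noindent\emph{Step 2: the partition function.} Apply Lemma \ref{L:route}, with $t\lambda^k$ in place of $t$, to each kept route. Then let $k\to\infty$. We find that the total weight $Z_n^{\cE}$ of the $n$-step walks beginning in $\cE$ satisfies
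\begin{equation}\label{Zlim}
\kappa(\lambda/\rho)^JZ_n^{\cE}\longrightarrow I(\cE)\,a_*\,\psi(t),
\end{equation}
where $\psi(t)<\infty$ depends neither on $h$ nor on $\cE$. For large $k$, any one fixed good route makes a positive contribution, so $\psi(t)>0$. With no restriction on the walk, we obtain the asymptotics in (i), with
\[
\mu=\frac1{4z_c},\qquad \Psi(t)=t^{-\alpha}\psi(t),\qquad A=I_*a_*\kappa^{-1-\alpha}.
\]
Passing to subsequences shows that $(4z_c)^nZ_n\ge cn^\alpha$ for all $n$. Summing \eqref{levels} over the levels $N$ with $2^{N+1}\ge xn^\nu$ proves (ii).

\medskip\noindent\emph{Step 3: the scaling limit.} For a kept walk, let $t_i$ be the total length of its first $i$ pieces. This time lies between the end of the $i$th crossing and the start of the next crossing or of the tail. Consider the polygonal path that is at $2^{-k}\gamma_i$ at time $t_i/n$, for $0\le i\le m$, and is constant afterwards. It is within $3\cdot2^{-k}$ of $(2^{-J}S_{nu})_{u\le1}$ in the uniform norm.

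For a fixed route, the polygonal path is a continuous function of $\ell$ on $\{\ell_1,\dots,\ell_m>0\}$. By Lemma \ref{L:route}, for large $k$ its law given that the walk is kept converges to a limit that does not depend on $h$. By Steps 1 and 2, the walk is kept with probability at least $1-C\eps_k-o(1)$. So the laws of the rescaled walks form a Cauchy sequence in the Prokhorov metric, and their limit $\mathbb M_t$ does not depend on $h$.

A kept walk ends in a $j$-cell other than $T_j$, so that $2^{-J}|S_n|\ge2^{-k-1}$. Under $\mathbb M_t$ the endpoint therefore equals $O$ with probability at most $C\eps_k$, for every $k$. This completes (i).

\medskip\noindent\emph{Step 4: the infinite polymer.} The first $i$ steps are determined by the walk stopped at $\tau_i$, and $\PP_n(\tau_i\le n)\to1$ by Step 1. By \eqref{Zlim}, $\PP_n(\cE)\to I(\cE)/I_*$. The limit does not involve $t$, so the convergence holds along all integers. The space of infinite paths is compact, and hence $\PP_n$ converges weakly to a measure $\QQ$. Since beginning in $\cE$ is an open event, Lemma \ref{L:ends} gives
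\[
\QQ(\cE)\le I(\cE)/I_*\le C\big(w(\cE)+\theta^i\big).
\]

The walks stopped at $\tau_i$ have first moment at most $C\lambda^i$, and \eqref{locbd} applies to their final crossing. So those with length outside $[i^{-2}\lambda^i,i^2\lambda^i]$ have weight at most $Ci^{-2}$. The event that $\tau_i$ lies in this interval depends on finitely many steps, and so
\[
\QQ\big(i^{-2}\lambda^i\le\tau_i\le i^2\lambda^i\big)\ge1-Ci^{-2}.
\]

If a walk stopped at $\tau_{i+1}$ visits $T_{i-1}$ after $\tau_i$, it crosses some $(i-1)$-cell twice. Indeed, it either returns to a corner of $T_{i-1}$ that it has already left, or it arrives at the third corner and must leave it again. By Lemma \ref{L:simple}, such walks have weight at most $C\theta^i$.

By the Borel--Cantelli lemma, $\QQ$-almost surely, for all large $i$ and all $n\in[\tau_i,\tau_{i+1}]$,
\[
S_n\in T_{i+1}\setminus T_{i-1}\qquad\text{and}\qquad i^{-2}\lambda^i\le n\le(i+1)^2\lambda^{i+1}.
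\]
Hence $\log|S_n|/\log n\to\log2/\log\lambda=\nu$, which proves (iii). \qed

\end{document}
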